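\documentclass[twoside,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[title]{appendix}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\Per}{\operatorname{Per}}

\begin{document}

\title{Long-time Profiles and Critical Mass in Time-dependent Focusing Mean-field Games Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the time-dependent Mean-field Games system in $\R^N$ with aggregating cost $-m^\alpha$ and Hamiltonian $|p|^\gamma/\gamma$, $1<\gamma<2$. We prove that the sharp Gagliardo-Nirenberg inequality of the stationary theory holds along every Fokker-Planck flow, with the same constant and an error depending only on the initial density. For the potential-free problem this determines the long-time behavior in every dimension, for every mass and every mass subcritical exponent. The optimal cost on $[0,T]$ is $T$ times the ground state energy up to a bounded term, and optimal equilibria stay close to translates of the ground state outside a set of times of bounded measure. At the mass critical exponent, we show that the action is bounded from below exactly up to the stationary critical mass, and that equilibria exist for every horizon below this mass.
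\end{abstract}

\section{Introduction}

Mean-field Games, introduced in \cite{HMC,LL}, replace a game with very many identical players by a single control problem coupled to the distribution of the players. A basic question is whether the stationary system describes what the players actually do in a long game. We answer it for the optimal equilibria of the standard model of aggregation.

Let a player move according to $dX_t=b_t\,dt+\sqrt2\,dB_t$ in $\R^N$, $N\ge1$, and choose the velocity $b_t$ to minimize
\[
\mathbb E\int_0^T\Big[\frac1r|b_t|^r+V(X_t)-m(t,X_t)^\alpha\Big]dt .
\]
Here $m$ is the population density, $V$ is a potential and $\alpha>0$, so crowded places are rewarded. The corresponding system is
\begin{equation}\label{mfg}
\left\{\begin{array}{ll}
-\partial_tu-\Delta u+\frac1\gamma|\nabla u|^\gamma=V(x)-m^\alpha,&(t,x)\in(0,T)\times\R^N,\\
\partial_tm-\Delta m-\nabla\cdot(m|\nabla u|^{\gamma-2}\nabla u)=0,&(t,x)\in(0,T)\times\R^N,\\
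m(0)=m_0,\quad u(T)=0,\quad \int m_0\,dx=M,
\end{array}\right.
\end{equation}
where $\gamma$ and $r$ are conjugate. Throughout the paper
\[
1<\gamma<2,\qquad r=\gamma'>2,\qquad \alpha^*:=\frac rN,\qquad q:=1+\frac{r-2}{N},\qquad 0<\alpha\le\alpha^*.
\]
In terms of the flux $w=-m|\nabla u|^{\gamma-2}\nabla u$, the kinetic and total energies are
\[
\cL(m,w):=\frac1r\int_{\R^N}\Big|\frac wm\Big|^rm\,dx,\qquad
\cE(m,w):=\cL(m,w)-\frac1{1+\alpha}\int_{\R^N}m^{1+\alpha}dx .
\]
As usual, $\cL=+\infty$ unless $w=0$ a.e.\ on $\{m=0\}$. We call $(m,w)$ a \emph{flow of mass $M$} on $[0,T]$ if
\begin{gather*}
0\le m\in C([0,T];L^1(\R^N)),\qquad \int m(t)\,dx=M,\qquad \int_0^T\cL(m,w)\,dt<\infty,\\
\partial_tm-\Delta m+\nabla\cdot w=0\quad\text{in distributions},
\end{gather*}
and if $m(0)\in L^q(\R^N)$ and $\int|x|^\nu m(0)\,dx<\infty$ for some $\nu>0$.

The stationary theory concerns the set $\mathcal A_M$ of time-independent flows and the \emph{ground state energy} $e_M:=\inf_{\mathcal A_M}\cE$. Cesaroni and Cirant \cite{CC} constructed ground states for $\alpha<\alpha^*$. For the mass critical exponent $\alpha^*$, Cirant, Kong, Wei and Zeng \cite{CKWZ} found the critical mass $M^*$, which is the best constant in
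\begin{equation}\label{GN}
\frac1{1+\alpha^*}\int_{\R^N}m^{1+\alpha^*}dx\le\Big(\frac M{M^*}\Big)^{\alpha^*}\cL(m,w),\qquad (m,w)\in\mathcal A_M .
\end{equation}
Kong, Wei and Zeng \cite{KWZ} built their analysis of two populations on \eqref{GN}. In their scheme the sharp constant bounds the energy from below, and rescaled ground states test the bound. A splitting of the energy into nonnegative terms then forces almost optimal pairs towards a potential-free ground state. We shall carry this scheme over to the evolution problem, which is not considered there. For $N\ge2$, their assumption $\gamma'>N$ lies within our range.

System \eqref{mfg} is the optimality system of
\begin{equation}\label{problem}
I_T:=\inf_{(m,w)\in\mathcal K_T}\mathcal J_T(m,w),\qquad
\mathcal J_T(m,w):=\int_0^T\Big[\cE(m,w)+\int_{\R^N}Vm\,dx\Big]dt,
\end{equation}
where $\mathcal K_T$ is the set of flows on $[0,T]$ with $m(0)=m_0$. We assume:
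\begin{itemize}
\item[(H1).] $0\le m_0\in L^1\cap L^q(\R^N)$, $\int m_0\,dx=M>0$ and $\int|x|^rm_0\,dx<\infty$;
\item[(H2).] $V$ is continuous and $0\le V(x)\le C(1+|x|^r)$.
\end{itemize}
Cirant and Tonon \cite{CT} obtained minimizers on the torus in the mass subcritical case. For $\gamma=2$ and $\alpha\ge2/N$, Cirant and Ghilli \cite{CG} proved existence for weak coupling, and non-existence for strong coupling and long horizons.

Convergence to the stationary state as $T\to\infty$ is known for monotone couplings \cite{CLLP}, for mildly non-monotone ones \cite{CP}, and under displacement monotonicity \cite{CMe}. Without monotonicity there are results for deterministic games \cite{BK} and for discounted potential games on the torus \cite{Ho}; see also \cite{Lam} on logarithmic focusing costs. In general convergence fails. Equilibria may oscillate \cite{Ci19}, and Masoero \cite{Ma} gave potential games whose limiting average cost is strictly below the cost of every stationary state; see also \cite{CMa}. To our knowledge it has remained open whether this happens for \eqref{mfg}, that is, whether the ground states of \cite{CC,CKWZ} govern the evolution problem at all.

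The difficulty lies in the non-quadratic Hamiltonian. When $r=2$, a classical identity (see e.g.\ \cite{CGP}) reads
\begin{equation}\label{entropy}
\cL(m,w)=\cL(m,\nabla m)+\cL(m,w-\nabla m)+\frac d{dt}\int m\log m\,dx ,
\end{equation}
so that, up to boundary terms, motion is never cheaper than rest. For $r>2$ this is false. Take $N=1$, and let $g(x)=e^x$ for $x<0$ and $g(x)=e^{-2x}$ for $x\ge0$. The flow $m=g(x-ct)$, $w=\partial_xm+cm$ has
\[
\cL(m,w)=\frac1r\Big(|1+c|^r+\frac12|2-c|^r\Big),
\]
whose derivative at $c=0$ is $1-2^{r-2}<0$. It is thus cheaper to move this profile than to hold it still.

\subsection{Main Results}

Our first result says that no such gain can push the average energy below the ground state level.

\begin{theorem}\label{thm1}
Let either $0<\alpha<\alpha^*$ and $M>0$, or $\alpha=\alpha^*$ and $M=M^*$, in which case $e_M=0$. There is $C_0=C_0(N,\gamma,\alpha,M)$ such that, for every $T>0$ and every flow of mass $M$ on $[0,T]$,
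\begin{equation}\label{main}
\int_0^T\cE(m,w)\,dt\ge Te_M-C_0\int_{\R^N}m(0)^q\,dx .
\end{equation}
In particular, with $C=C(N,\gamma)$, flows of arbitrary mass $M$ satisfy
\begin{equation}\label{GNdyn}
\frac1{1+\alpha^*}\int_0^T\!\!\int_{\R^N}m^{1+\alpha^*}dx\,dt\le\Big(\frac M{M^*}\Big)^{\alpha^*}\int_0^T\cL(m,w)\,dt+CM^{\frac2N}\int_{\R^N}m(0)^q\,dx .
\end{equation}
\end{theorem}

With an unspecified constant in front of $\cL$, \eqref{GNdyn} is a standard energy estimate. The point is that the constant is that of \eqref{GN}, and hence optimal. This identifies the critical mass of the evolution problem.

\begin{theorem}\label{thm2}
Assume (H1) and (H2), and let $T>0$.
\begin{itemize}
\item[(i).] If $\alpha<\alpha^*$, or if $\alpha=\alpha^*$ and $M<M^*$, then \eqref{problem} has a minimizer. Every minimizer $(m,w)$ is a Nash equilibrium, in the sense that it minimizes
\begin{equation}\label{nash}
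(\tilde m,\tilde w)\mapsto\int_0^T\Big[\cL(\tilde m,\tilde w)+\int_{\R^N}(V-m^\alpha)\tilde m\,dx\Big]dt\quad\text{over }\mathcal K_T .
\end{equation}
\item[(ii).] If $\alpha=\alpha^*$, then $I_T>-\infty$ if and only if $M\le M^*$.
\end{itemize}
\end{theorem}

We turn to long horizons, with $\alpha<\alpha^*$ and $V\equiv0$. Let $\bar m$ be the radial stationary solution of mass $M$ given by Lemma \ref{profile}. We shall see that $\cE(\bar m,\nabla\bar m)=e_M$. Write $\bar m_z:=\bar m(\cdot-z)$ and
\[
d(m,w):=\inf_{z\in\R^N}\Big(\|m-\bar m_z\|_{L^1}+\|m-\bar m_z\|_{L^{1+\alpha^*}}+\|w-\nabla\bar m_z\|_{L^1}\Big).
\]

\begin{theorem}\label{thm3}
Assume (H1), $V\equiv0$ and $0<\alpha<\alpha^*$. Then
\[
\sup_{T\ge1}|I_T-Te_M|<\infty .
\]
Moreover, for all $\varepsilon,K>0$ there is $C_{\varepsilon,K}$, independent of $T\ge1$, such that every $(m,w)\in\mathcal K_T$ with $\mathcal J_T(m,w)\le I_T+K$ satisfies
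\[
\big|\{t\in[0,T]:\ d(m(t),w(t))>\varepsilon\}\big|\le C_{\varepsilon,K}.
\]
\end{theorem}

Theorem \ref{thm3} is a turnpike property for the density and the flux. It needs no smallness of the mass and no symmetry of $m_0$. Since $K$ is arbitrary, it also covers minimizers of problems with a bounded terminal cost. In the limit $T\to\infty$ we obtain convergence at all large times.

\begin{theorem}\label{thm4}
Under the assumptions of Theorem \ref{thm3}, let $(m_k,w_k)$ be minimizers with horizons $T_k\to\infty$. Along a subsequence, for every $S>0$, $m_k\to m$ in $C([0,S];L^1)$ and $w_k\rightharpoonup w$ in $L^1((0,S)\times\R^N)$, where $(m,w)$ is a flow on $[0,\infty)$ with
\begin{equation}\label{excess}
\sup_{t>0}\int_0^t\big(\cE(m,w)-e_M\big)dt'<\infty .
\end{equation}
For every flow of mass $M$ satisfying \eqref{excess} there are points $z(t)\in\R^N$ such that, for every $S>0$,
\[
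\sup_{0\le\tau\le S}\|m(t+\tau)-\bar m_{z(t)}\|_{L^1}+\int_0^S\|w(t+\tau)-\nabla\bar m_{z(t)}\|_{L^1}\,d\tau\to0\quad\text{as }t\to\infty .
\]
\end{theorem}

Thus the population gathers into a single ground state whose speed tends to zero. In particular, non-stationary periodic flows and travelling waves have average energy strictly above $e_M$.

\begin{remark}
The proofs rest on an explicit functional $\Psi$, defined in \eqref{psi}, which replaces the entropy in \eqref{entropy}. In the language of weak KAM theory \cite{Ma,CMa}, it plays the role of a critical subsolution. To define it, we pair a level of $m$ with a level of $\bar m$ when the two cut off the same mass. This labelling of levels is the height function that Delgadino, Yan and Yao \cite{DYY} used for steady states of aggregation-diffusion equations. The new ingredients are the functional $\Psi$, the splitting in Lemma \ref{split} and the pointwise bound in Lemma \ref{sign}.
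\end{remark}

Section \ref{sec2} collects facts on the radial Hamilton-Jacobi equation and on Fokker-Planck flows. Theorem \ref{thm1} is proved in Section \ref{sec3}, Theorem \ref{thm2} in Section \ref{sec4}, and Theorems \ref{thm3} and \ref{thm4} in Section \ref{sec5}. Appendix \ref{app} justifies the differentiation of $\Psi$.

\section{Preliminary Results}\label{sec2}

\subsection{Hamilton-Jacobi Equations}

Radial functions are written as functions of $\rho=|x|$. For radial solutions the stationary system reduces to an $r$-Laplace equation \cite{Ci15}, which provides our reference profile.

\begin{lemma}\label{profile}
There exist $\lambda>0$ and a positive radial function $\bar m\in C^1\cap L^1(\R^N)$ such that
\[
\sigma:=-\bar m'/\bar m,\qquad p:=\sigma^{r-1},\qquad H:=p^\gamma/\gamma,\qquad f:=\bar m^\alpha
\]
satisfy $p\in C^1([0,\infty))$, $p(0)=0$, $p>0$ on $(0,\infty)$, $p(\infty)=(\gamma\lambda)^{1/\gamma}$ and
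\begin{equation}\label{ode}
p'+(N-1)\frac p\rho=H+f-\lambda .
\end{equation}
If $\alpha<\alpha^*$, the mass of $\bar m$ can be prescribed arbitrarily.
\end{lemma}

\begin{proof}
The exponent $r(1+\alpha)$ is Sobolev subcritical. Hence the classical Gagliardo-Nirenberg inequality bounding $\|v\|_{L^{r(1+\alpha)}}$ by $\|\nabla v\|_{L^r}$ and $\|v\|_{L^r}$ has a nonnegative, radial, nonincreasing optimizer; see e.g.\ \cite{Ag}. After scaling, it solves
\[
-r^{r-1}\nabla\cdot(|\nabla v|^{r-2}\nabla v)=(v^{r\alpha}-\lambda)v^{r-1}
\]
with $\lambda>0$. Such a solution is bounded, $C^1$ and positive \cite{Se,To,Va}. With $\bar m:=v^r$ the equation becomes
\[
\rho^{N-1}pv^{r-1}=\int_0^\rho\tau^{N-1}(f-\lambda)v^{r-1}d\tau .
\]
This gives $p\in C^1([0,\infty))$, $p(0)=0$ and \eqref{ode}.

If $p(\rho_0)=0$ for some $\rho_0>0$, then $f\le\lambda$ on $[\rho_0,\infty)$, because $f$ is nonincreasing. The integral is then nonincreasing and nonnegative there. So $p=0$ and $\bar m$ is constant on $[\rho_0,\infty)$, which is impossible.

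As $\rho\to\infty$ we have $p'=p^\gamma/\gamma-\lambda+o(1)(1+p)$. If $p\ge(\gamma\lambda)^{1/\gamma}+\varepsilon$ at a sufficiently large radius, then $p'\ge cp^\gamma$ from there on, and $p$ blows up. If $p\le(\gamma\lambda)^{1/\gamma}-\varepsilon$ at a sufficiently large radius, then $p'\le-c$ from there on, and $p$ reaches zero. This proves the limit.

Finally, $\kappa^{r/\alpha}\bar m(\kappa x)$ has the same properties with $\kappa^r\lambda$ in place of $\lambda$, and its mass is multiplied by $\kappa^{r/\alpha-N}$.
\end{proof}

With $\bar u'=p$, equation \eqref{ode} is the stationary Hamilton-Jacobi equation. The functions $\sigma$, $p$, $p'$ and $p/\rho$ are bounded. Since $\sigma\ge c>0$ on $[1,\infty)$,
\begin{equation}\label{tail}
\int_{\R^N}\min\{\bar m,\bar m(\rho)\}\,dx\le C\rho^N\bar m(\rho)\le Ce^{-c\rho},\qquad\rho\ge1 .
\end{equation}
From now on $\theta:=\alpha/\alpha^*\in(0,1]$.

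\begin{lemma}\label{sign}
Set
\[
W:=p'-\frac p\rho+\alpha^*H,\qquad \Xi:=(1-\theta)f+\frac p\rho-\lambda .
\]
Then $W\ge0$ on $(0,\infty)$, and
\begin{equation}\label{Wid}
W=(1+\alpha^*)H+f-\lambda-N\frac p\rho,\qquad (\rho^N\bar mW)'=\alpha^*\rho^N\bar m\sigma\,\Xi .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Gamma:=p/\rho-p'$. By \eqref{ode}, $\Gamma=Np/\rho-H-f+\lambda$, which gives the first identity. We have
\[
(p/\rho)'=-\Gamma/\rho,\qquad H'=\sigma p',\qquad f'=-\alpha\sigma f,\qquad \sigma p=\gamma H .
\]
Using these relations and \eqref{ode}, we find
\begin{align}
(\rho^N\bar m\Gamma)'&=\rho^N\bar m\sigma\Big(\alpha f-\frac p\rho\Big),\label{Gid}\\
(\rho^N\bar mH)'&=\rho^N\bar m\sigma\Big(f-\lambda+\Big(1-\frac1{\alpha^*}\Big)\frac p\rho\Big).\nonumber
\end{align}
Since $W=\alpha^*H-\Gamma$, the second identity follows.

We now use the following fact twice. Suppose that a function tends to zero at both ends of an interval, and that its derivative is a positive function times a nonincreasing one. Then it first increases and then decreases, so it is nonnegative.

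Suppose that $\{\Gamma<0\}$ has a connected component, possibly unbounded. On it $p/\rho$ increases, so $\alpha f-p/\rho$ decreases. Also, $\rho^N\bar m\Gamma$ tends to zero at both ends. By \eqref{Gid} we get $\Gamma\ge0$ there, a contradiction. Hence $\Gamma\ge0$, and $p/\rho$ is nonincreasing.

As $\theta\le1$, it follows that $\Xi$ is nonincreasing. Since $\rho^N\bar mW$ vanishes at $0$ and at $\infty$, \eqref{Wid} gives $W\ge0$.
\end{proof}

\subsection{Fokker-Planck Equations}

Let $(m,w)$ be a flow of mass $M$ on $[0,T]$ and put $\Lambda:=\int_0^T\cL\,dt$. By H\"older's inequality,
\begin{equation}\label{holder}
\int_E|w|\,dx\le\Big(\int_Em\,dx\Big)^{1/\gamma}\big(r\cL(m,w)\big)^{1/r}\quad\text{for measurable }E\subset\R^N .
\end{equation}
We may take $\nu\le1$. Then $\varphi=(1+|x|^2)^{\nu/2}$ has bounded gradient and Laplacian, and testing the equation with truncations of $\varphi$ gives
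\begin{equation}\label{moment}
\sup_{t\le T}\int\varphi\,m(t)\,dx\le\int\varphi\,m(0)\,dx+C(T+\Lambda).
\end{equation}

Let $\eta(x)=c\,e^{-\sqrt{1+|x|^2}}$ have integral one and let $\eta_\delta=\delta^{-N}\eta(\cdot/\delta)$. We call $(m^\delta,w^\delta):=(\eta_\delta*m,\eta_\delta*w)$ a \emph{smoothed flow}. It is a flow of mass $M$, and $\cL(m^\delta,w^\delta)\le\cL(m,w)$ by convexity. Each $m^\delta(t)$ is positive and vanishes at infinity. It is real analytic, because $\eta$ has a bounded holomorphic extension to a tube around $\R^N$. Its level sets are therefore null sets. Since $|\nabla\eta|+|\Delta\eta|\le C\eta$,
\begin{equation}\label{smooth}
m^\delta\le C_\delta,\quad|\nabla m^\delta|\le C_\delta m^\delta,\quad|\partial_tm^\delta|+|w^\delta|\le m^\delta g,\quad\int_0^T\!\!\int m^\delta g^r\,dx\,dt<\infty,
\end{equation}
where $g=C_\delta(1+(\eta_\delta*|w|)/m^\delta)$.

The next estimates are of a standard kind; compare \cite{CT}.

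\begin{lemma}\label{fp}
With $C=C(N,\gamma,M)$, the following statements hold.
\begin{itemize}
\item[(i).] If $R:=\Lambda+\int m(0)^q\,dx$, then
\[
\sup_{t\le T}\int m(t)^q\,dx+\int_0^T\!\!\int m^{1+\alpha^*}dx\,dt\le CR,\qquad \int_0^T\!\!\int m^{q(1+\frac2N)}dx\,dt\le CR^{1+\frac2N}.
\]
\item[(ii).] For $0\le t'<t\le T$,
\[
\|m(t)-e^{(t-t')\Delta}m(t')\|_{L^1}\le C(t-t')^{\frac12-\frac1r}\Big(\int_{t'}^t\cL\Big)^{1/r}.
\]
\item[(iii).] Let $(m_k,w_k)$ be flows with the same initial density and with $\Lambda$ bounded. Along a subsequence, $m_k\to m$ in $C([0,T];L^1)$ and in $L^{1+\alpha^*}((0,T)\times\R^N)$, and $w_k\rightharpoonup w$ in $L^1$. The limit is a flow, and $\int_0^T\cL(m,w)\,dt\le\liminf_k\int_0^T\cL(m_k,w_k)\,dt$.
\end{itemize}
\end{lemma}

\begin{proof}
(i). By Fatou's lemma it suffices to treat smoothed flows. With $b=w/m$,
\[
\frac1{q(q-1)}\frac d{dt}\int m^q+\frac12\int m^{q-2}|\nabla m|^2\le\frac12\int m^q|b|^2\le C\cL^{\frac2r}\Big(\int m^{1+\alpha^*}\Big)^{1-\frac2r}.
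\]
Since $1+\alpha^*=q+2/N$, the classical Gagliardo-Nirenberg inequalities give
\[
\int m^{1+\alpha^*}\le CM^{\frac2N}\|\nabla m^{q/2}\|_{L^2}^2,\qquad\int m^{q(1+\frac2N)}\le C\Big(\int m^q\Big)^{\frac2N}\|\nabla m^{q/2}\|_{L^2}^2 .
\]
Young's inequality and integration in time yield both bounds.

(ii). By Duhamel's formula, the left-hand side is at most $C\int_{t'}^t(t-\tau)^{-1/2}\|w(\tau)\|_{L^1}d\tau$. Now use \eqref{holder} and H\"older's inequality in time, which applies because $r>2$.

(iii). By \eqref{moment} the densities $m_k(t)$ are tight. So for each $\tau>0$ the set
\[
\{e^{\tau\Delta}m_k(t):k\ge1,\ t\le T\}\cup\{e^{t\Delta}m(0):t\le\tau\}
\]
is precompact in $L^1$. By (ii), every $m_k(t)$ lies within $C\tau^{1/2-1/r}$ of this set. Hence all $m_k(t)$ lie in one compact subset of $L^1$, and (ii) then gives equicontinuity in time. The Arzel\`a-Ascoli theorem yields convergence in $C([0,T];L^1)$. Since $q(1+2/N)>1+\alpha^*$, interpolation with (i) gives convergence in $L^{1+\alpha^*}$. By \eqref{holder}, the fluxes are tight and equi-integrable, hence weakly precompact in $L^1$. The last inequality follows from the convexity and lower semicontinuity of $\cL$.
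\end{proof}

By (i) and \eqref{moment}, the restriction of a flow to a subinterval is again a flow.

\section{The Gagliardo-Nirenberg Inequality along Flows}\label{sec3}

In this section $\bar m$ is fixed and $M$ denotes its mass. For $\alpha=\alpha^*$, the equality $M=M^*$ will come out of the proof. We write $\omega_N$ for the volume of the unit ball.

We call $m$ a \emph{regular density} if it is positive, $C^1$, has mass $M$, vanishes at infinity, has null level sets, and $|\nabla m|/m$ is bounded. Examples are $\bar m$ and the densities of smoothed flows. For such $m$ and $\ell>0$ let
\[
A(\ell):=|\{m>\ell\}|,\qquad h_m(\ell):=\int_{\R^N}(m-\ell)_+\,dx .
\]
The function $h_m$ is convex and $C^1$, with $h_m'=-A$. It decreases from $M$ to $0$ on $(0,\max m)$. For the reference profile put
\[
\bar h(\rho):=h_{\bar m}(\bar m(\rho)),\qquad d\mu:=\bar h'(\rho)\,d\rho=\omega_N\rho^N\bar m\sigma\,d\rho .
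\]
We define a decreasing $C^1$ bijection $\ell:(0,\infty)\to(0,\max m)$ by
\begin{equation}\label{match}
h_m(\ell(\rho))=\bar h(\rho).
\end{equation}
Through it, functions of $\rho$ are also regarded as functions of the level $\ell$. Set
\[
n:=\frac{\ell(\rho)}{\bar m(\rho)},\qquad y:=n^{\alpha^*},\qquad\zeta:=\frac{\ell A(\ell)}{\omega_N\rho^N\bar m(\rho)},\qquad a:=\sigma(\rho)\,n^{1/N},
\]
and let $a(\ell):=0$ for $\ell\ge\max m$. Differentiating \eqref{match} gives
\begin{equation}\label{rel}
A\,|d\ell|=d\mu,\qquad\ell'=-\frac{\sigma\ell}\zeta,\qquad y'=\alpha^*\sigma y\Big(1-\frac1\zeta\Big).
\end{equation}
In particular, the layer cake formula reads
\begin{equation}\label{cake}
\frac1{1+k}\int_{\R^N}m^{1+k}dx=\int_0^\infty\ell^k\,d\mu,\qquad k\ge0 .
\end{equation}
Our substitute for the entropy is
\begin{equation}\label{psi}
\Psi(m):=\frac N{r-2}\int_0^\infty a^{r-2}\,d\mu\ \ge0 .
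\end{equation}

If $m=\kappa^N\bar m(\kappa x)$, then $n=\kappa^N$, $\zeta=1$ and $a(m)=|\nabla m|/m$. In general $a(\ell)$ is the logarithmic slope that a suitably dilated ground state has at the level $\ell$. In integrals over $\R^N$ we abbreviate $a=a(m(x))$ and write
\[
b:=\frac wm,\qquad s:=\frac{\nabla m}m,\qquad\xi:=a^{r-2}s .
\]

\begin{lemma}\label{bounds}
There are $C,C_0,c>0$, depending only on $\bar m$, such that every regular density satisfies
\begin{gather}
n\le C\ell(\rho)\ \ (\rho\le1),\qquad n\le C\rho^N\ell(1)\ \ (\rho\ge1),\qquad\ell A+\int_{\{m\le\ell\}}m\,dx\le Ce^{-c\rho},\label{b1}\\
\Psi(m)\le C_0\int m^q\,dx,\qquad\int ma^r\,dx\le C\int m^{1+\alpha^*}dx .\label{b2}
\end{gather}
\end{lemma}

\begin{proof}
The first bound is clear. By \eqref{match},
\[
\ell A+\int_{\{m\le\ell\}}m=\int\min\{m,\ell\}=M-\bar h(\rho)=\int\min\{\bar m,\bar m(\rho)\},
\]
so the third follows from \eqref{tail}. Since $\ell^{-1}\int\min\{m,\ell\}$ is nonincreasing in $\ell$, for $\rho\ge1$ we have
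\[
\frac{\ell(\rho)}{\ell(1)}\le\frac{M-\bar h(\rho)}{M-\bar h(1)}\le C\rho^N\bar m(\rho).
\]
This is the second bound.

By \eqref{cake} and the monotonicity of $\ell$, we have $\ell(1)^k\le C\int m^{1+k}$. As $(r-2)/N=q-1$, it follows that
\[
\Psi(m)\le C\int_0^1\ell^{q-1}d\mu+C\ell(1)^{q-1}\int_1^\infty\rho^{r-2}d\mu\le C_0\int m^q .
\]
Finally, $a^r\le Cm^{\alpha^*}$ on $\{m>\ell(1)\}$. For $j\ge1$, the set $\{\ell(j+1)<m\le\ell(j)\}$ carries mass at most $Ce^{-cj}$, and $a^r\le Cj^r\ell(1)^{\alpha^*}$ on it. Summing over $j$ proves the last bound.
\end{proof}

The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{chain}
Every smoothed flow of mass $M$ satisfies
\[
\Psi(m(T))-\Psi(m(0))=\int_0^T\!\!\int_{\R^N}\xi\cdot(w-\nabla m)\,dx\,dt .
\]
\end{lemma}

After subtracting this derivative from the energy, what is left splits into nonnegative terms. Let $\cD(m,w):=D_1+D_2+D_3+D_4$, where
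\begin{align*}
D_1&:=\int_{\R^N}m\Big(\frac{|b|^r}r+\frac{|\xi|^\gamma}\gamma-\xi\cdot b\Big)dx,\qquad D_2:=\frac12\int_{\R^N}ma^{r-2}(|s|-a)^2dx,\\
D_3&:=\int_0^{\max m}a^{r-1}\Big(\Per\{m>\ell\}-N\omega_N^{1/N}A^{1-1/N}\Big)d\ell,\\
D_4&:=\int_0^\infty f\,(\theta y+1-\theta-y^\theta)\,d\mu .
\end{align*}
The terms $D_1$ and $D_4$ are nonnegative by Young's inequality, and $D_3$ by the isoperimetric inequality.

\begin{lemma}\label{split}
Let $\bar e:=\cE(\bar m,\nabla\bar m)$. Then $\bar e=-(1-\theta)\int_0^\infty f\,d\mu$. For every regular density $m$ and every vector field $w$ with $\cL(m,w)<\infty$,
\begin{equation}\label{key}
\cE(m,w)-\int_{\R^N}\xi\cdot(w-\nabla m)\,dx\ge\bar e+\cD(m,w).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to the levels.} All integrals in this step are finite, by \eqref{b2} and the boundedness of $s$. By the definition of $D_1$,
\[
\cL(m,w)-\int\xi\cdot(w-\nabla m)=D_1+\int m\Big(\xi\cdot s-\frac{|\xi|^\gamma}\gamma\Big).
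\]
We have $\xi\cdot s=a^{r-2}|s|^2$. Since $\gamma<2$, Young's inequality gives
\[
\frac{|\xi|^\gamma}\gamma=\frac{a^{r-\gamma}|s|^\gamma}\gamma\le\frac12a^{r-2}|s|^2+\Big(\frac1\gamma-\frac12\Big)a^r .
\]
Therefore
\[
\xi\cdot s-\frac{|\xi|^\gamma}\gamma\ge a^{r-1}|s|-\frac{a^r}\gamma+\frac12a^{r-2}(|s|-a)^2 .
\]
Applying the coarea formula to $\int a^{r-1}|\nabla m|$, we see that the left-hand side of \eqref{key} is at least $D_1+D_2+D_3+J$, where
\[
J:=\int_0^{\max m}N\omega_N^{1/N}a^{r-1}A^{1-1/N}d\ell-\frac1\gamma\int ma^r\,dx-\frac1{1+\alpha}\int m^{1+\alpha}dx .
\]

\emph{Step 2: $J$ as an integral in $\rho$.} By \eqref{b1}, $y\le C_m(1+\rho)^r$ and $\zeta\,d\mu=\sigma\ell A\,d\rho\le Ce^{-c\rho}d\rho$. Hence
\begin{equation}\label{fin}
\int_0^\infty y(1+\zeta)\,d\mu<\infty .
\end{equation}
Since $A=\omega_N\rho^N\zeta/n$, the first term of $J$ equals $\int N(p/\rho)\,y\,\zeta^{-1/N}d\mu$.

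For the second term let $G(\ell):=\ell a^r/\gamma=\ell Hy$. Then $G(0+)=0$ by \eqref{b1}. From \eqref{rel} and $H'=\sigma p'$,
\[
\frac{dG}{d\ell}=Hy-\frac\zeta\sigma(Hy)'=y\big[(1+\alpha^*)H-\zeta(p'+\alpha^*H)\big].
\]
By \eqref{fin} the layer cake formula applies, and $\int G(m)\,dx=\int\frac{dG}{d\ell}\,d\mu$. We use \eqref{cake} for the third term, and recall that $p'+\alpha^*H=W+p/\rho$. Altogether,
\begin{equation}\label{J1}
J=\int_0^\infty\Big\{y\Big[N\frac p\rho\zeta^{-1/N}+\zeta\Big(W+\frac p\rho\Big)-(1+\alpha^*)H\Big]-fy^\theta\Big\}d\mu .
\end{equation}

\emph{Step 3: subtraction of an exact derivative.} By \eqref{Wid} and \eqref{rel},
\[
(\omega_N\rho^N\bar mWy)'=\alpha^*y\Big[\Xi+W\Big(1-\frac1\zeta\Big)\Big]\bar h' .
\]
The function being differentiated vanishes at $0$ and at $\infty$. Since $W\ge0$, monotone convergence and \eqref{fin} show that $yW/\zeta$ is $\mu$-integrable and that
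\[
\int_0^\infty y\Big[\Xi+W\Big(1-\frac1\zeta\Big)\Big]d\mu=0 .
\]
We subtract this from \eqref{J1}. The first identity in \eqref{Wid} gives
\[
(N+1)\frac p\rho+W-(1+\alpha^*)H-\Xi=\theta f,
\]
and we arrive at
\begin{equation}\label{J2}
J=\int_0^\infty\Big\{y\frac p\rho\big(N\zeta^{-1/N}+\zeta-N-1\big)+yW\frac{(\zeta-1)^2}\zeta+f(\theta y-y^\theta)\Big\}d\mu .
\end{equation}
The first term is nonnegative by the arithmetic-geometric mean inequality, and the second by Lemma \ref{sign}. Thus $J\ge D_4-(1-\theta)\int f\,d\mu$.

For $(m,w)=(\bar m,\nabla\bar m)$ we have $y=\zeta=1$, $b=s$ and $a=|s|$, and the superlevel sets are balls. Every inequality above is then an equality and $\cD=0$. This gives the formula for $\bar e$, and \eqref{key} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
For a flow of mass $M$ on $[0,T]$ put
\[
\cX:=\int_0^T\big(\cE(m,w)-\bar e\big)dt+C_0\int m(0)^q\,dx .
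\]
We integrate \eqref{key} along the smoothed flow. By Lemma \ref{chain}, \eqref{b2} and $\Psi\ge0$,
\[
\int_0^T\cD(m^\delta,w^\delta)\,dt\le\int_0^T\big(\cE(m^\delta,w^\delta)-\bar e\big)dt+C_0\int m^\delta(0)^q\,dx .
\]
Smoothing increases neither $\cL$ nor the $L^q$ norm, and $m^\delta\to m$ in $L^{1+\alpha}((0,T)\times\R^N)$ by Lemma \ref{fp}(i). Hence
\begin{equation}\label{master}
0\le\limsup_{\delta\to0}\int_0^T\cD(m^\delta,w^\delta)\,dt\le\cX .
\end{equation}

Apply this to an element of $\mathcal A_M$, divide by $T$ and let $T\to\infty$. We get $\cE\ge\bar e$ on $\mathcal A_M$. Since $(\bar m,\nabla\bar m)\in\mathcal A_M$, it follows that $\bar e=e_M$.

If $\alpha=\alpha^*$, then $\theta=1$ and $\bar e=0$. So $\cE\ge0$ on $\mathcal A_M$, with equality at $(\bar m,\nabla\bar m)$. By homogeneity, the mass of $\bar m$ is therefore the best constant $M^*$ in \eqref{GN}.

In both cases \eqref{main} is the inequality $\cX\ge0$. Applying its critical case to $\frac{M^*}M(m,w)$, for a flow of arbitrary mass $M$, gives \eqref{GNdyn}.
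\end{proof}

\section{Existence of Minimizers and the Critical Mass}\label{sec4}

As in \cite{CKWZ,KWZ}, our test pairs are rescaled ground states. Here they must first be reached from $m_0$.

\begin{lemma}\label{steer}
Assume (H1). Let $\kappa\ge1$ and $\tau>0$, and let $g_\kappa$ be the multiple of $\bar m(\kappa x)$ with mass $M$. There is a flow on $[0,\tau]$ with $m(0)=m_0$, $m(\tau)=g_\kappa$ and
\[
\int_0^\tau\cL(m,w)\,dt\le C(\tau\kappa^r+\tau^{1-r}),\qquad\sup_{t\le\tau}\int|x|^rm(t)\,dx\le C,
\]
where $C$ is independent of $\kappa$ and $\tau$.
\end{lemma}

\begin{proof}
The field $\nabla\log g_\kappa$ is continuous and bounded by $C\kappa$. Let $Y$ be the stationary diffusion
\[
dY_t=\nabla\log g_\kappa(Y_t)\,dt+\sqrt2\,dB_t
\]
with law $g_\kappa/M$. Let $X_0$ have law $m_0/M$ and be independent of $(Y,B)$. Define
\[
Z_t:=Y_t+(1-t/\tau)(X_0-Y_0).
\]
Then $Z_0=X_0$, $Z_\tau=Y_\tau$ and $\mathbb E|Z_t|^r\le C$, and each $Z_t$ has a density $m(t)/M$. Moreover $dZ_t=\beta_t\,dt+\sqrt2\,dB_t$, where
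\[
\beta_t=\nabla\log g_\kappa(Y_t)-(X_0-Y_0)/\tau .
\]
By It\^o's formula, the Fokker-Planck equation holds with $w(t,x)=m(t,x)\,\mathbb E[\beta_t\mid Z_t=x]$. Jensen's inequality gives $\cL\le C\,\mathbb E|\beta_t|^r\le C(\kappa^r+\tau^{-r})$. In particular $\|w(t)\|_{L^1}$ is bounded, so $m\in C([0,\tau];L^1)$ by Duhamel's formula.
\end{proof}

For $T\ge\tau$, we continue this flow by the stationary pair $(g_\kappa,\nabla g_\kappa)$. Dropping the negative part of the energy on $[0,\tau]$, we obtain
\begin{equation}\label{upper}
I_T\le C(\tau\kappa^r+\tau^{1-r})+(T-\tau)\,\cE(g_\kappa,\nabla g_\kappa)+C_VT,
\end{equation}
where $C_V$ is independent of $\kappa$ and $\tau$, and $C_V=0$ if $V\equiv0$.

\begin{proof}[Proof of Theorem \ref{thm2}]
(i). By \eqref{upper}, $I_T<\infty$. We claim that $\Lambda=\int_0^T\cL\,dt$ is bounded along minimizing sequences. If $\alpha<\alpha^*$, this follows from $m^{1+\alpha}\le\varepsilon m^{1+\alpha^*}+C_\varepsilon m$ and Lemma \ref{fp}(i). If $\alpha=\alpha^*$, then \eqref{GNdyn} gives
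\begin{equation}\label{coer}
\mathcal J_T(m,w)\ge\Big[1-\Big(\frac M{M^*}\Big)^{\alpha^*}\Big]\Lambda-CM^{\frac2N}\int m_0^q\,dx,
\end{equation}
which proves the claim for $M<M^*$. Lemma \ref{fp}(iii), together with Fatou's lemma for the potential term, now yields a minimizer.

To get \eqref{nash} we linearize as in \cite{CC,KWZ}. For $(\tilde m,\tilde w)\in\mathcal K_T$ and $0<\varepsilon<1$, the pair $(1-\varepsilon)(m,w)+\varepsilon(\tilde m,\tilde w)$ belongs to $\mathcal K_T$. Minimality and the convexity of $\cL$ give
\[
\int_0^T\Big[\cL(\tilde m,\tilde w)-\cL(m,w)+\int V(\tilde m-m)\Big]dt\ge\int_0^T\!\!\int\frac{(m+\varepsilon(\tilde m-m))^{1+\alpha}-m^{1+\alpha}}{(1+\alpha)\varepsilon}.
\]
Both densities lie in $L^{1+\alpha}$, so the right-hand side tends to $\int_0^T\!\int m^\alpha(\tilde m-m)$ as $\varepsilon\to0$.

(ii). If $M\le M^*$, then $I_T>-\infty$ by \eqref{coer}. Let $M>M^*$. Since $\bar m$ has mass $M^*$ and zero energy,
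\[
\cE(g_\kappa,\nabla g_\kappa)=\kappa^r\frac M{M^*}\Big[1-\Big(\frac M{M^*}\Big)^{\alpha^*}\Big]\cL(\bar m,\nabla\bar m)=:-c_1\kappa^r,\qquad c_1>0 .
\]
Fix $\tau$ so small that $C\tau<c_1(T-\tau)$, and let $\kappa\to\infty$ in \eqref{upper}. We obtain $I_T=-\infty$.
\end{proof}

\section{Asymptotic Profiles of Minimizers as $T\to\infty$}\label{sec5}

In this section $\alpha<\alpha^*$, so that $\theta<1$. We first show that $\cD$ controls the distance to the ground states. We use the quantitative isoperimetric inequality \cite{FMP}: if $N\ge2$ and $0<|E|<\infty$, there is a ball $B$ with $|B|=|E|$ such that
\begin{equation}\label{fmp}
\Big(\frac{|E\triangle B|}{|E|}\Big)^2\le C_N\Big(\frac{\Per E}{N\omega_N^{1/N}|E|^{1-1/N}}-1\Big).
\end{equation}
This also holds for $N=1$, where a set of finite measure with perimeter less than $4$ is an interval.

\begin{lemma}\label{stab}
Consider pairs $(m,w)$ as in Lemma \ref{split}.
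\begin{itemize}
\item[(i).] $\cL(m,w)+\int m^{1+\alpha^*}dx\le C(1+\cD(m,w))$.
\item[(ii).] For every $\varepsilon>0$ there is $c_\varepsilon>0$ such that $d(m,w)>\varepsilon$ implies $\cD(m,w)\ge c_\varepsilon$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $0<\theta<1$, for each $\varepsilon>0$ we have
\begin{equation}\label{yy}
|y-1|\le\varepsilon+C_\varepsilon(\theta y+1-\theta-y^\theta),\qquad y\ge0 .
\end{equation}
Also, by \eqref{cake},
\begin{equation}\label{crit}
\int m^{1+\alpha^*}dx=(1+\alpha^*)\int\bar m^{\alpha^*}y\,d\mu,\qquad\text{where }\bar m^{\alpha^*}\le Cf .
\end{equation}

(i). These two facts give $\int m^{1+\alpha^*}\le C(1+D_4)$. Next, by \eqref{b2},
\[
\int m|\xi|^\gamma\le C\int m\big(a^{r-2}|s|^2+a^r\big)\le C\Big(D_2+\int ma^r\Big)\le C(1+\cD).
\]
Young's inequality gives $\cL\le2D_1+C\int m|\xi|^\gamma$, and (i) follows.

(ii). Let $\cD(m_k,w_k)\to0$. It suffices to show that $d(m_k,w_k)\to0$ along a subsequence, and we pass to subsequences freely. On $I:=(0,\bar m(0))$ let $\bar\rho$ be the inverse function of $\bar m$, and put $\bar A:=\omega_N\bar\rho^N$ and $\bar a:=\sigma\circ\bar\rho$. We extend $\bar A$ by zero.

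\emph{Step 1: the distribution functions converge.} By \eqref{yy}, $y_k\to1$ in $L^1(f\,d\mu)$. Hence \eqref{crit} gives
\begin{equation}\label{norms}
\int m_k^{1+\alpha^*}dx\to\int\bar m^{1+\alpha^*}dx .
\end{equation}
The monotone functions $\ell_k$ converge to $\bar m$ locally in measure, hence locally uniformly on $(0,\infty)$. Their inverses converge to $\bar\rho$ locally uniformly on $I$. Therefore $a_k\to\bar a$ and $h_{m_k}\to h_{\bar m}$ locally uniformly on $I$. By convexity, $A_k=-h_{m_k}'\to\bar A$ on $I$. Since $\int A_k\,d\ell=\int\bar A\,d\ell=M$, we also have $A_k\to\bar A$ in $L^1(0,\infty)$.

\emph{Step 2: the superlevel sets converge to balls.} Let $E_k(\ell):=\{m_k>\ell\}$. As $D_3\to0$, the isoperimetric deficit of $E_k(\ell)$ tends to zero for a.e.\ $\ell\in I$. Choose a countable dense set $\Sigma$ of such levels. By \eqref{fmp} there are centers $z_k(\ell)$ with
\[
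|E_k(\ell)\triangle B_{\bar\rho(\ell)}(z_k(\ell))|\to0,\qquad\ell\in\Sigma .
\]
Translate $(m_k,w_k)$ so that $z_k(\ell_0)=0$ for one fixed $\ell_0\in\Sigma$. The sets $E_k(\ell)$ are nested, so $z_k(\ell)$ is bounded for each $\ell\in\Sigma$. By a diagonal argument, $E_k(\ell)$ converges in measure to a ball of radius $\bar\rho(\ell)$ for all $\ell\in\Sigma$. This extends to all $\ell\in I$, because
\[
|E_k(\ell)\triangle E_k(\ell')|\to|\bar A(\ell)-\bar A(\ell')| .
\]
By the layer cake formula and Step 1, $m_k\to m_\infty$ in $L^1$, where the superlevel sets of $m_\infty$ are these balls.

\emph{Step 3: the balls are concentric.} Fix $\ell_-<\ell_+$ in $I$ and put
\[
v_k:=\bar\rho\big(\min\{\max\{m_k,\ell_-\},\ell_+\}\big),\qquad S_k:=\{\ell_-<m_k<\ell_+\}.
\]
Define $v_\infty$ likewise. Then $v_k\to v_\infty$ in $L^1_{\rm loc}$, and
\begin{equation}\label{gradv}
\nabla v_k=-\mathbf 1_{S_k}\frac{s_k}{\bar a(m_k)} .
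\end{equation}
We know that $D_2\to0$, that $|S_k|\le M/\ell_-$, and that $a_k\to\bar a>0$ uniformly on $[\ell_-,\ell_+]$. Hence
\begin{equation}\label{eik}
\big\||\nabla v_k|-\mathbf 1_{S_k}\big\|_{L^2}\to0 .
\end{equation}
It follows that $v_\infty$ is $1$-Lipschitz.

Let $\bar\rho(\ell_+)<\rho<\rho'<\bar\rho(\ell_-)$. Up to null sets, $\{v_\infty<\rho\}$ and $\{v_\infty<\rho'\}$ are balls of radii $\rho$ and $\rho'$. The second contains the $(\rho'-\rho)$-neighborhood of the first, so they have the same center. As $\ell_\pm$ are arbitrary, $m_\infty$ is a translate of $\bar m$. After one more translation, $m_k\to\bar m$ in $L^1$ and a.e. By \eqref{norms}, the convergence also holds in $L^{1+\alpha^*}$.

\emph{Step 4: the fluxes converge.} By \eqref{eik}, $\nabla v_k\rightharpoonup\nabla v_\infty$ in $L^2$ and
\[
\|\nabla v_k\|_{L^2}^2\to\bar A(\ell_-)-\bar A(\ell_+)=\|\nabla v_\infty\|_{L^2}^2 .
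\]
So the convergence is strong. Let $[\ell_-,\ell_+]$ exhaust $I$. From \eqref{gradv} we get $s_k\to\bar s:=\nabla\bar m/\bar m$ a.e., and hence $\xi_k\to|\bar s|^{r-2}\bar s$ a.e.

The integrand of $D_1$ tends to zero a.e. By the equality case of Young's inequality, $b_k\to\bar s$ a.e., so $w_k\to\nabla\bar m$ a.e. By (i) and \eqref{holder}, the $w_k$ are tight and equi-integrable. Thus $w_k\to\nabla\bar m$ in $L^1$.
\end{proof}

\begin{proposition}\label{prop}
Let $(m,w)$ be a flow of mass $M$ on $[0,T]$, and let $\cX$ be as in \eqref{master}. For all $0\le t_1<t_2\le T$ and $\varepsilon>0$,
\begin{gather}
\int_{t_1}^{t_2}\Big[\cL(m,w)+\int m^{1+\alpha^*}dx\Big]dt\le C(t_2-t_1+\cX),\label{loc}\\
\big|\{t\in[0,T]:\ d(m(t),w(t))>\varepsilon\}\big|\le\cX/c_\varepsilon .\label{bad}
\end{gather}
\end{proposition}

\begin{proof}
For a.e.\ $t$ we have $m^\delta(t)\to m(t)$ in $L^1\cap L^{1+\alpha^*}$ and $w^\delta(t)\to w(t)$ in $L^1$. Under this convergence $d$ is continuous and $\cL$ is lower semicontinuous. Apply Lemma \ref{stab} to $(m^\delta(t),w^\delta(t))$, integrate in time, and use Fatou's lemma and \eqref{master}.
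\end{proof}

For a minimizer of $\cE$ on $\mathcal A_M$, the quantity $\cX$ does not depend on $T$, so \eqref{bad} forces $d=0$. Thus $d$ is the distance to the set of all ground states.

\begin{proof}[Proof of Theorem \ref{thm3}]
Theorem \ref{thm1} gives $I_T\ge Te_M-C_0\int m_0^q$. Taking $\kappa=\tau=1$ in \eqref{upper}, so that $g_\kappa=\bar m$, gives $I_T\le Te_M+C$. A flow in $\mathcal K_T$ with $\mathcal J_T\le I_T+K$ therefore has $\cX\le C+K$, and \eqref{bad} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
\emph{Step 1: the limit flow.} The minimizers satisfy $\cX\le C$ uniformly in $k$. By \eqref{loc}, Lemma \ref{fp}(iii) and a diagonal argument, a subsequence converges as stated to a flow $(m,w)$.

Let $t\le T_k-2$. Since $m_k^q\le m_k+m_k^{1+\alpha^*}$, \eqref{loc} provides $t_k\in[t,t+1]$ with $\int m_k(t_k)^q\le C$. Applying Theorem \ref{thm1} on $[t_k,T_k]$, we get
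\[
\int_0^{t_k}\big(\cE(m_k,w_k)-e_M\big)\le I_{T_k}-T_ke_M+C_0\int m_k(t_k)^q\le C .
\]
By \eqref{loc}, the same bound holds with $t$ in place of $t_k$, with $C$ independent of $t$ and $k$. Lemma \ref{fp}(iii) then yields \eqref{excess}.

\emph{Step 2: convergence at all large times.} Let $(m,w)$ be any flow of mass $M$ satisfying \eqref{excess}, and write $d(t)=d(m(t),w(t))$. Proposition \ref{prop} applies on every $[0,T]$ with the same bound for $\cX$. Hence $\{d>\varepsilon\}$ has finite measure for each $\varepsilon>0$, and the left-hand side of \eqref{loc} is bounded uniformly over intervals of a given length.

Fix $\varepsilon\in(0,1)$. For all large $t$ there are $t'\in(t-\varepsilon,t)$ and $z\in\R^N$ with $\|m(t')-\bar m_z\|_{L^1}\le2\varepsilon$. Apply Lemma \ref{fp}(ii) to $(m,w)$ and to $(\bar m_z,\nabla\bar m_z)$. Since the heat semigroup contracts $L^1$,
\[
\|m(t)-\bar m_z\|_{L^1}\le2\varepsilon+C\varepsilon^{\frac12-\frac1r}.
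\]
So there are points $z(t)$ with $\|m(t)-\bar m_{z(t)}\|_{L^1}\to0$ as $t\to\infty$.

\emph{Step 3: the center slows down.} We have $d\le C(1+\cL^{1/r}+\|m\|_{L^{1+\alpha^*}})$. Hence $d(t+\cdot)$ is bounded in $L^{\min\{r,1+\alpha^*\}}(0,S)$. It tends to zero in measure, so $\int_t^{t+S}d\to0$.

Let $\varphi(x):=e^{-|x-z(t)|^2}$. For every $z\in\R^N$, the Fokker-Planck equation gives
\[
\frac d{d\tau}\int\varphi\,m(t+\tau)=\int\Delta\varphi\,\big(m(t+\tau)-\bar m_z\big)+\int\nabla\varphi\cdot\big(w(t+\tau)-\nabla\bar m_z\big).
\]
This derivative is therefore at most $Cd(t+\tau)$ in absolute value. With $\Phi:=e^{-|\cdot|^2}*\bar m$, we deduce from Step 2 that
\[
\Phi\big(z(t+\tau)-z(t)\big)\to\Phi(0)\quad\text{uniformly for }\tau\in[0,S].
\]
Since $\Phi$ is radial and strictly decreasing, $\sup_{\tau\le S}|z(t+\tau)-z(t)|\to0$. This proves the assertion for $m$.

Finally, suppose that $t$ is large, that $d(t+\tau)$ is small, and that $z$ nearly attains the infimum defining it. Then $\|\bar m_z-\bar m_{z(t)}\|_{L^1}$ is small, so $z$ is close to $z(t)$. By the continuity of translations in $L^1$, $\|w(t+\tau)-\nabla\bar m_{z(t)}\|_{L^1}$ is then small. This quantity thus tends to zero in measure on $(0,S)$. It is bounded in $L^r(0,S)$ by \eqref{holder} and \eqref{loc}, so it tends to zero in $L^1(0,S)$.
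\end{proof}

\section{Conclusions}

For every subquadratic power Hamiltonian, we have shown that the constants of the stationary focusing theory are also those of the evolution problem. The ground state energy is the optimal long-run cost, the ground states are the turnpike, and $M^*$ is the threshold for boundedness of the action. All of this follows from the splitting \eqref{key}.

Several questions remain. Our long-time results concern optimal and nearly optimal flows, not arbitrary equilibria, and we have not addressed the classical regularity of minimizers. Lemma \ref{stab}(ii) is proved by compactness and gives no rate. We do not know whether $z(t)$ converges, nor whether $I_T$ is attained when $\alpha=\alpha^*$ and $M=M^*$. The superquadratic case $\gamma>2$ is not covered, since Young's inequality in Step 1 of Lemma \ref{split} then goes the wrong way.

\begin{appendices}
\section{Differentiation of $\Psi$ along Flows}\label{app}

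\begin{proof}[Proof of Lemma \ref{chain}]
Constants may depend on the smoothed flow $(m,w)$ and on $T$. Since $\|\partial_tm\|_{L^1}+\|\partial_tm\|_{L^\infty}$ is integrable in time, $t\mapsto m(t)$ is absolutely continuous in $L^1\cap L^\infty$ and a.e.\ differentiable in $L^1$. Moreover $\int\partial_tm\,dx=0$.

Fix $\rho>0$. By \eqref{match},
\[
|\ell(t,\rho)-\ell(t',\rho)|\le\|m(t)-m(t')\|_{L^\infty},
\]
so $\ell(\cdot,\rho)$ is positive and absolutely continuous. The map $(v,\ell)\mapsto\int(v-\ell)_+dx$ is locally Lipschitz on $L^1\times(0,\infty)$. It is G\^ateaux differentiable wherever $|\{v=\ell\}|=0$, so the chain rule holds at such points. Differentiating \eqref{match} in time, we obtain for a.e.\ $t$
\[
A\,\partial_t\ell=\int_{\{m>\ell\}}\partial_tm\,dx,\qquad
\frac N{r-2}\,\partial_t\big(a^{r-2}\big)\Big|_{\rho}=\frac{a^{r-2}}{\ell A}\int_{\{m>\ell\}}\partial_tm\,dx .
\]
We integrate the second identity against $dt\,d\mu$ and use $d\mu=A|d\ell|$. For $\ell<1$ we replace $\int_{\{m>\ell\}}\partial_tm$ by $-\int_{\{m\le\ell\}}\partial_tm$. Fubini's theorem then gives
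\begin{equation}\label{A1}
\Psi(m(T))-\Psi(m(0))=\int_0^T\!\!\int U(t,m)\,\partial_tm\,dx\,dt,\qquad U(t,\ell):=\int_1^\ell a(t,k)^{r-2}\frac{dk}k,
\end{equation}
provided that $U(t,m)\,\partial_tm$ is integrable, which we now check.

By \eqref{b1} and the boundedness of $m$, we have $a\le C(1+\rho)$ and $\ell\le Ce^{-c\rho}$. Hence, uniformly in $t$,
\[
a(t,\ell)\le C(1+|\log\ell|),\qquad|U(t,\ell)|\le C(1+|\log\ell|)^{r-1}.
\]
By \eqref{moment},
\[
\int_{\{m\le\ell\}}m\,dx\le\inf_{R>0}\big(\omega_NR^N\ell+CR^{-\nu}\big)\le C\ell^{\frac\nu{N+\nu}} .
\]
So $\int m|\log m|^j\,dx$ is bounded on $[0,T]$ for every $j$. By \eqref{smooth} and H\"older's inequality, the three functions
\[
|U(t,m)|\,|\partial_tm|,\qquad|U(t,m)|\,(|w|+|\nabla m|),\qquad|\xi|\,(|w|+|\nabla m|)
\]
are therefore integrable on $(0,T)\times\R^N$.

The first of these justifies \eqref{A1}. The other two allow us to insert $\partial_tm=\nabla\cdot(\nabla m-w)$ and to integrate by parts in $x$, with no term at infinity. The function $a(t,\cdot)$ is continuous because $\sigma(0)=0$. Hence $U(t,m)$ is $C^1$ in $x$, with gradient $a^{r-2}\nabla m/m=\xi$, and the lemma follows.
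\end{proof}
\end{appendices}

\end{document}
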